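\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{natbib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\RV}{\mathrm{RV}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Vset}{\mathcal{V}}
\newcommand{\Eset}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of the recurrence for conditional extremes coefficients on block graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a geometric extremal graphical model on a block graph, the conditional extremes coefficients of two variables are determined by the edges that join them. Papastathopoulos and Wadsworth gave a product formula for the $\alpha$-coefficients and a recurrence for the $\beta$-coefficients. We give short proofs of both, obtaining the recurrence by rescaling the minimizer of a one-dimensional problem. The regular variation asserted with the recurrence needs one correction: we show by example that it can fail on paths of one degenerate kind. We prove it on all other paths, and prove that the recurrence gives the correct exponent on every path.
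\end{abstract}

\section{Introduction}

\subsection{Setting}

When one component of a random vector is large, how large are the others? Conditional extreme value theory \citep{HT04,HR07} answers this with two coefficients for each ordered pair of variables. In exponential margins, given a large value $X_i=t$, the variable $X_j$ is located near $\alpha_{j\mid i}t$ and fluctuates on a scale of roughly $t^{\beta_{j\mid i}}$. A graphical model specifies dependence only between neighbouring variables, so to interpret it one needs rules that carry these coefficients along paths.

\subsection{Extremal dependence on graphs}

Under asymptotic dependence, large values propagate multiplicatively through Markov trees \citep{Segers20} and block graphs \citep{AS23}; graphical models for that setting were defined by \citet{EH20}. For homogeneous Markov chains that may be asymptotically independent, \citet{PSTB17} found that one-step coefficients $(\alpha,\beta)$ become $(\alpha^m,\beta)$ after $m$ steps if $\alpha>0$, and $(0,\beta^m)$ if $\alpha=0$. \citet{CP23} study conditional extremes on decomposable graphs.

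\subsection{The geometric recurrence}

\citet{NW22} showed how to read both coefficients from the gauge function of a limit set. Building on this, \citet{PW26}, henceforth PW, introduced geometric extremal graphical models, which have since been used for flood risk estimation \citep{GWT26}. For block graphs, Proposition~2 of PW expresses $\alpha_{j\mid i}$ as a product along the shortest path. Their Proposition~3, by far the harder result, states that regular variation of the gauge function passes from edges to paths, with an index given by a recurrence for $\beta_{j\mid i}$. Its proof, the only one we know of, takes many pages. It confines the minimizer of a one-dimensional problem by excluding intervals with Potter bounds, and in one case works out the slowly varying factor of the minimum.

In this paper we treat the same minimization in about a page. The induction along the path, the trial values and the balancing exponent that we use are those of PW. So is the idea of rescaling a minimizer, which they apply when the two indices agree or one of them equals one. The saving has two sources. Limit points give all the information needed about the position of the minimizer, so no intervals have to be excluded. Rescaling also works when both $\alpha$-coefficients vanish, whatever the indices, so the slowly varying factor in that case need not be found.

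Proposition~3 of PW cannot be proved exactly as printed, because it is false for some paths of a degenerate kind, which we call exceptional. We give a counterexample, prove the printed conclusion for every path that is not exceptional, and prove a logarithmic version of it for those that are.

Section~\ref{sec:geom} recalls the model. Section~\ref{sec:coef} states the results and the counterexample, and Section~\ref{sec:disc} comments on their scope. Proofs are collected in the appendices; no result of PW is used in them.

\section{Geometric representation of the model}
\label{sec:geom}

\subsection{Gauge functions}

Let $\bm X=(X_i:i\in\Vset)$ have standard exponential margins and a density $f$ such that
\begin{equation}
 -\log f(t\bm x_t)/t\to g(\bm x)\qquad\text{as } t\to\infty,\ \bm x_t\to\bm x\in[0,\infty)^{\Vset},
 \label{eq:conv}
\end{equation}
with $g$ continuous. The \emph{gauge function} $g$ is $1$-homogeneous. For $J\subseteq\Vset$ and $j\in\Vset$, the marginal gauge functions satisfy
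\begin{equation}
 g_J(\bm x_J)=\min_{x_k\ge0:\,k\notin J}g(\bm x),\qquad g_{\{j\}}(x_j)=x_j;
 \label{eq:marg}
\end{equation}
see \citet{NW22}. Thus each $g_J$ is continuous, $1$-homogeneous and at least as large as each of its arguments. In $g_{\{i,j\}}$, the first argument will always correspond to $i$.

\subsection{Block geometric extremal graphical models}

A \emph{block graph} $\GG=(\Vset,\Eset)$ is a connected decomposable graph whose separators are single vertices. Equivalently, it is a connected graph in which the vertices of any cycle are pairwise adjacent. Shortest paths in such a graph are unique.

\begin{definition}[PW]
Let $\GG$ have maximal cliques $\mathcal C$ and separators $\mathcal D$, the latter counted with multiplicity. We say that $\bm X$ follows a \emph{block geometric extremal graphical model} on $\GG$ if \eqref{eq:conv} holds and
\begin{equation}
 g(\bm x)=\sum_{C\in\mathcal C}g_C(\bm x_C)-\sum_{D\in\mathcal D}x_D.
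 \label{eq:block}
\end{equation}
\end{definition}

\section{Conditional extremes coefficients along a path}
\label{sec:coef}

\subsection{Assumptions and notation}

Throughout, $\bm X$ follows a block geometric extremal graphical model. For $i\ne j$, define
\[
 \alpha_{j\mid i}=\max\{y\ge0:g_{\{i,j\}}(1,y)=1\},\qquad
 F_{j\mid i}(x)=g_{\{i,j\}}(1,\alpha_{j\mid i}+x)-1.
\]
Then $\alpha_{j\mid i}\in[0,1]$, and $F_{j\mid i}$ is continuous and non-negative on $[-\alpha_{j\mid i},\infty)$, zero at $0$, and positive on $(0,\infty)$. We write $F\in\RV^{0^+}_\sigma$ if $F(\lambda x)/F(x)\to\lambda^\sigma$ as $x\to0^+$ for every $\lambda>0$, and $F\in\RV^\infty_\sigma$ if this holds as $x\to\infty$.

Under further conditions on the density, \citet{NW22} show that $\alpha_{j\mid i}$ is the location coefficient of conditional extremes, and that the scale coefficient is $\beta$ when $F_{j\mid i}\in\RV^{0^+}_{1/(1-\beta)}$. This gives the results their meaning, but is not needed for the proofs. For the $\beta$-coefficients we make the same assumption on the edges as PW (their Assumption~2).

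\begin{assumption}
\label{ass:edge}
For all adjacent $v,v'$ there is $\beta_{v'\mid v}\in[0,1)$ with $F_{v'\mid v}\in\RV^{0^+}_{1/(1-\beta_{v'\mid v})}$.
\end{assumption}

Let $i=v_0,v_1,\ldots,v_m=j$ be the shortest path from $i$ to $j$. For its $k$th edge we abbreviate $g_k=g_{\{v_{k-1},v_k\}}$, $\alpha_k=\alpha_{v_k\mid v_{k-1}}$ and $\beta_k=\beta_{v_k\mid v_{k-1}}$.

\subsection{$\alpha$-coefficients}

The product formula needs neither Assumption~\ref{ass:edge} nor convergence of conditional distributions.

\begin{proposition}
\label{prop:alpha}
For all distinct vertices $i$ and $j$, $\ \alpha_{j\mid i}=\alpha_1\alpha_2\cdots\alpha_m$.
\end{proposition}

Appendix~\ref{app:alpha} contains the proof.

\subsection{$\beta$-coefficients}

For $m\ge2$, put $\pi=v_{m-1}$ and define $\beta_{j\mid i}$ by the recurrence of PW:
\begin{equation}
 \beta_{j\mid i}=
 \begin{cases}
 \max(\beta_{\pi\mid i},\beta_{j\mid\pi}), & \alpha_{\pi\mid i}>0,\ \alpha_{j\mid\pi}>0,\\
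 \beta_{\pi\mid i}, & \alpha_{\pi\mid i}=0,\ \alpha_{j\mid\pi}>0,\\
 \beta_{j\mid\pi}, & \alpha_{\pi\mid i}>0,\ \alpha_{j\mid\pi}=0,\\
 \beta_{\pi\mid i}\,\beta_{j\mid\pi}, & \alpha_{\pi\mid i}=0,\ \alpha_{j\mid\pi}=0.
 \end{cases}
 \label{eq:rec}
\end{equation}
By Proposition~\ref{prop:alpha} and induction, its solution is
\begin{equation}
 \beta_{j\mid i}=\max_k\beta_k\quad\text{if every }\alpha_k>0,\qquad
 \beta_{j\mid i}=\prod_{k:\,\alpha_k=0}\beta_k\quad\text{otherwise}.
 \label{eq:closed}
\end{equation}

\begin{definition}
\label{def:exc}
The path is \emph{exceptional} if some $\alpha_k$ is zero and, with $r=\min\{k:\alpha_k=0\}$, all three of the following hold:
\[
 \text{(a) } \beta_r=0;\qquad \text{(b) } g_r \text{ is not convex};\qquad
 \text{(c) } g_k(1,0)=1\text{ for some }k<r.
\]
\end{definition}

\begin{proposition}
\label{prop:beta}
Let Assumption~\ref{ass:edge} hold, and consider the shortest path from $i$ to $j$.
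\begin{itemize}
\item[$(i)$] If the path is not exceptional, then $F_{j\mid i}\in\RV^{0^+}_{1/(1-\beta_{j\mid i})}$.
\item[$(ii)$] Whether or not it is exceptional, $\log F_{j\mid i}(x)/\log x\to1/(1-\beta_{j\mid i})$ as $x\to0^+$.
\end{itemize}
\end{proposition}

Appendix~\ref{app:beta} contains the proof.

\begin{remark}
Condition (c) requires the equation $g_k(1,y)=1$ to have both $0$ and $\alpha_k>0$ as roots. There are therefore no exceptional paths if this equation has a single root on each edge. There are also none if the edge gauges are convex, as are the logistic, Gaussian, inverted logistic and square gauges in Table~1 of PW.
\end{remark}

Proposition~3 of PW asserts the conclusion of part $(i)$ for all paths. The following example shows that an exception is necessary.

\begin{example}
\label{ex:counter}
Let $Z=\{0\}\cup\{4^{-n}:n\ge0\}$. On the chain $1$--$2$--$3$, take $g=g_{\{1,2\}}+g_{\{2,3\}}-x_2$, where
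\[
 g_{\{1,2\}}(x_1,x_2)=x_1+\min_{\zeta\in Z}|x_2-\zeta x_1|,\qquad
 g_{\{2,3\}}(x_2,x_3)=x_2+\min\{x_3,\ x_3/2+|x_2-x_3|\}.
\]
Both functions are Lipschitz, $1$-homogeneous and at least the maximum of their arguments. Equality holds on the diagonal for the first, and on the axes for the second, so \eqref{eq:marg} holds. Appendix~\ref{app:example} constructs a random vector with this gauge. We have $\alpha_{2\mid1}=\alpha_{1\mid2}=1$ and $\alpha_{3\mid2}=\alpha_{2\mid3}=0$. For small $x>0$,
\[
 F_{2\mid1}(x)=F_{3\mid2}(x)=F_{2\mid3}(x)=x,\qquad F_{1\mid2}(x)=2x,
\]
so Assumption~\ref{ass:edge} holds with all $\beta$-coefficients zero. Now $\alpha_{3\mid1}=0$, and the triangle inequality gives
\[
 F_{3\mid1}(x)=\min_{s\ge0}\big[\dist(s,Z)+\min\{x,\ x/2+|s-x|\}\big]
 =\min\{x,\ x/2+\dist(x,Z)\}.
\]
For $n\ge1$ this equals $x/2$ at $x=4^{-n}$, and $x$ at $x=2\cdot4^{-n}$. The ratio $F_{3\mid1}(2x)/F_{3\mid1}(x)$ is thus $4$ along the first sequence and $1$ along the second. Hence $F_{3\mid1}$ is not regularly varying with any index.
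\end{example}

\begin{remark}
The step of PW that this example contradicts is in the proof of their Lemma~4, Case~B with $\sigma_b=1$. There an infimum over $s\ge\alpha_{\pi\mid i}/2$ is identified with the infimum over all $s\ge0$. In the example, the minimizer for $x=4^{-n}$ is $s=x$.
\end{remark}

\section{Discussion}
\label{sec:disc}

The correction concerns regular variation only. By Proposition~\ref{prop:beta}$(ii)$, the exponent predicted by PW is always the right one, and \eqref{eq:closed} computes it without recursion. We do not claim that regular variation fails on every exceptional path. On such a path the outcome can depend on the shape of an edge gauge near $(1,0)$, about which Assumption~\ref{ass:edge} says nothing when the edge has a positive $\alpha$-coefficient. Like the recurrence of PW, our results are for exponential margins. An extension to Laplace margins would also have to account for changes of sign along the path.

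\appendix

\section{Proofs for the $\alpha$-coefficients}
\label{app:alpha}

Let $\pi$ be any interior vertex of the shortest path from $i$ to $j$. In this appendix and the next,
\[
 a=\alpha_{\pi\mid i},\qquad b=\alpha_{j\mid\pi},\qquad
 p(s)=g_{\{i,\pi\}}(1,s)-1,\qquad q(s,y)=g_{\{\pi,j\}}(s,y)-s.
\]
The functions $p$ and $q$ are continuous and non-negative, $q$ is $1$-homogeneous, and $q(0,y)\ge y$. The definitions of $a$ and $b$ therefore give
\begin{equation}
 p(a)=0,\qquad q(s,bs)=0,\qquad p(s)=0\Rightarrow s\le a,\qquad q(s,y)=0\Rightarrow y\le bs.
 \label{eq:zeros}
\end{equation}

\begin{lemma}
\label{lem:comp}
For all $y\ge0$, $\ g_{\{i,j\}}(1,y)-1=\min_{s\ge0}\{p(s)+q(s,y)\}$.
\end{lemma}

\begin{proof}
Deleting $\pi$ disconnects $i$ from $j$. Otherwise the two neighbours of $\pi$ on the path would lie on a cycle, so they would be adjacent and the path could be shortened. Hence \eqref{eq:block} splits as $g=G_1+G_2$, where $G_1$ involves $x_i$, $G_2$ involves $x_j$, and their only common variable is $x_\pi=s$. Minimizing over the other variables gives $g_{\{i,\pi,j\}}=m_1(x_i,s)+m_2(s,x_j)$ for some functions $m_1,m_2$. With $n_1(s)=\min_{x_i}m_1$ and $n_2(s)=\min_{x_j}m_2$, equation \eqref{eq:marg} yields
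\[
 g_{\{i,\pi\}}=m_1+n_2,\qquad g_{\{\pi,j\}}=n_1+m_2,\qquad s=n_1+n_2.
\]
Thus $g_{\{i,\pi,j\}}=g_{\{i,\pi\}}+g_{\{\pi,j\}}-s$. Set $x_i=1$, $x_j=y$ and minimize over $s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alpha}]
By Lemma~\ref{lem:comp}, $g_{\{i,j\}}(1,y)=1$ if and only if $p(s)=q(s,y)=0$ for some $s$. By \eqref{eq:zeros}, this holds for $y=ab$, and it implies $y\le bs\le ab$. So $\alpha_{j\mid i}=ab$, and the result follows by induction on $m$.
\end{proof}

\section{Proofs for the $\beta$-coefficients}
\label{app:beta}

\subsection{Facts from regular variation}

We use two standard results \citep[Theorem~1.5.2 and Proposition~1.3.6]{BGT}.

\begin{lemma}
\label{lem:rv}
Let $\phi\in\RV^\infty_\gamma$ be positive and continuous on $[0,\infty)$. As $t\to\infty$,
\begin{itemize}
\item[$(i)$] $\phi(ct)/\phi(t)\to c^\gamma$, uniformly for $c$ in compact subsets of $(0,\infty)$, and of $[0,\infty)$ if $\gamma>0$;
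\item[$(ii)$] $\log\phi(t)/\log t\to\gamma$.
\end{itemize}
\end{lemma}

Let $A\in\RV^{0^+}_\sigma$ be positive and continuous on $(0,\infty)$, with $\sigma>0$. Taking $\phi(t)=1/A(1/t)$ for $t\ge1$ shows that $A(x)=x^{\sigma+o(1)}$ as $x\to0^+$, and that
\begin{equation}
 A(y)/A(x)\to c^\sigma\qquad\text{whenever } x,y\to0^+\text{ and } y/x\to c\in[0,\infty].
 \label{eq:uct}
\end{equation}
The case $c=\infty$ follows from the case $c=0$ by exchanging $x$ and $y$.

\subsection{Induction step}

Write $A=F_{\pi\mid i}$, $B=F_{j\mid\pi}$ and $F=F_{j\mid i}$, so that $p(s)=A(s-a)$ and, for $s>0$, $q(s,y)=sB(y/s-b)$.

\begin{lemma}
\label{lem:step}
Suppose that $A\in\RV^{0^+}_\sigma$ and $B\in\RV^{0^+}_\tau$ with $\sigma,\tau\ge1$, and let
\[
 \rho=
 \begin{cases}
 \max(\sigma,\tau), & a>0,\ b>0,\\
 \sigma, & a=0,\ b>0,\\
 \tau, & a>0,\ b=0,\\
 \sigma\tau/(\sigma+\tau-1), & a=0,\ b=0.
 \end{cases}
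\]
Then $F\in\RV^{0^+}_\rho$, except possibly when
\begin{equation}
 a>0=b,\qquad \tau=1,\qquad q\text{ is not convex},\qquad\text{and}\qquad p(0)=0.
 \label{eq:exc}
\end{equation}
If \eqref{eq:exc} holds, then $F(x)=x^{1+o(1)}$ as $x\to0^+$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:comp} and Proposition~\ref{prop:alpha},
\[
 F(x)=\min_{s\ge0}\{p(s)+q(s,ab+x)\}.
\]
From now on $s=s(x)$ is a minimizer and $x\to0^+$. Since $s-1\le p(s)\le F(x)\to0$, the minimizer is bounded, and each limit point $s_0$ of $s$ satisfies $p(s_0)=q(s_0,ab)=0$. By \eqref{eq:zeros}, $s_0\le a$ and $ab\le bs_0$. Hence $s\to a$ unless $a>0=b$. Trying the values $a+x/b$ and $a$ in the minimum gives
\begin{equation}
 F(x)\le A(x/b)\quad\text{if }b>0,\qquad F(x)\le aB(x/a)\quad\text{if }a>0.
 \label{eq:upper}
\end{equation}
To prove $F\in\RV^{0^+}_\rho$, it suffices to show that for every $\lambda>0$,
\begin{equation}
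 F(\lambda x)\le\{\lambda^\rho+o(1)\}F(x),
 \label{eq:goal}
\end{equation}
since replacing $(x,\lambda)$ by $(\lambda x,1/\lambda)$ gives the opposite inequality.

When $ab=0$ we write $q(s,x)=xH(s/x)$, where $H(u)=q(u,1)$ is continuous on $[0,\infty)$. By \eqref{eq:zeros}, if $b>0$ then the smallest zero of $H$ is $1/b$. If $b=0$ then $H$ has no zero, and $H(u)=uB(1/u)$ belongs to $\RV^\infty_{1-\tau}$.

\medskip\noindent\textbf{Case 1:} $a>0$ and $b>0$.
Let $M(x)$ be the smaller of the two bounds in \eqref{eq:upper}. If $\sigma\ne\tau$, the bound with the larger index is negligible compared with the other. So $M\in\RV^{0^+}_\rho$, as is also clear if $\sigma=\tau$. With $\theta=b(s-a)/x$,
\begin{equation}
 F(x)=A(\theta x/b)+sB\big((1-\theta)x/s\big).
 \label{eq:split}
\end{equation}
Both terms are non-negative, and both arguments tend to zero because $s\to a$. It is enough to verify \eqref{eq:goal} along sequences on which $\theta\to\theta_0\in[-\infty,\infty]$.

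If $\theta_0\ge1$, apply \eqref{eq:uct} to the first term of \eqref{eq:split}; if $\theta_0\le0$, apply it to the second. Either way $F(x)\ge\{1+o(1)\}M(x)$, and \eqref{eq:goal} follows from $F(\lambda x)\le M(\lambda x)$. If $0<\theta_0<1$, then \eqref{eq:uct} gives
\[
 M(x)\ge F(x)\sim\theta_0^{\sigma}A(x/b)+(1-\theta_0)^{\tau}aB(x/a).
\]
Neither bound is then negligible compared with the other, so $\sigma=\tau=\rho$. At $\lambda x$, keep the same $\theta$, that is, try $s'=a+\lambda(s-a)$. As $s'/s\to1$, this multiplies both terms of \eqref{eq:split} by $\lambda^\rho+o(1)$, which proves \eqref{eq:goal}.

\medskip\noindent\textbf{Case 2:} $a=0$.
Here $s\to0$ and $F(x)=A(s)+xH(s/x)$. If $\sigma=1$ then $\rho=1$, and trying $\lambda s$ gives
\[
 F(\lambda x)\le A(\lambda s)+\lambda xH(s/x)\sim\lambda F(x).
\]
Suppose that $\sigma>1$. Then $A(ux)=o(x)$ for each fixed $u$, so
\[
 F(x)/x=\min_{u\ge0}\{A(ux)/x+H(u)\}\to\inf H.
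\]
If $\inf H>0$, then $F\in\RV^{0^+}_1$. This is the claim, because $\inf H>0$ forces $b=0$ and $\tau=1$, and so $\rho=1$. If $\inf H=0$, then $H(s/x)\to0$, so every finite limit point of $s/x$ is a zero of $H$.

For $b>0$ this means $\liminf s/x\ge1/b$. By \eqref{eq:uct}, $F(x)\ge A(s)\ge\{1+o(1)\}A(x/b)$, and with \eqref{eq:upper} we obtain $F(x)\sim A(x/b)$, as required.

For $b=0$ it means $z=x/s\to0$, and we have $F(x)=A(s)+sB(z)$. The number $\gamma=\tau/(\sigma+\tau-1)$ satisfies $\gamma\sigma=\gamma+(1-\gamma)\tau=\rho$, so trying $\lambda^\gamma s$ gives
\[
 F(\lambda x)\le A(\lambda^\gamma s)+\lambda^\gamma sB(\lambda^{1-\gamma}z)\sim\lambda^\rho F(x).
\]

\medskip\noindent\textbf{Case 3:} $a>0$ and $b=0$.
Since $p\ge0$ and $p(a)=0$,
\begin{equation}
 xH(s/x)\le F(x)\le xH(a/x)=aB(x/a).
 \label{eq:sandwich}
\end{equation}
Consider a sequence on which $s\to s_0\in[0,a]$, and note that $p(0)>0$ implies $s_0>0$. If $\tau>1$ or $p(0)>0$, Lemma~\ref{lem:rv}$(i)$ for $\phi=1/H$ gives $H(a/x)/H(s/x)\to(s_0/a)^{\tau-1}\le1$. If $\tau=1$ and $q$ is convex, then $H$ is convex with $H(u)=o(u)$ at infinity. It is therefore non-increasing, and eventually $H(s/x)\ge H(2a/x)\sim H(a/x)$. Thus \eqref{eq:sandwich} gives $F(x)\sim aB(x/a)$ unless \eqref{eq:exc} holds.

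Finally, under \eqref{eq:exc} the function $H$ is positive, continuous and slowly varying. By Lemma~\ref{lem:rv}$(ii)$, for each $\delta>0$ there is $C$ with $|\log H(u)|\le\delta\log(1+u)+C$ for all $u\ge0$. As $s$ is bounded, both bounds in \eqref{eq:sandwich} are $x^{1+o(1)}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:beta}}

\begin{proof}
If $\sigma=1/(1-\beta_{\pi\mid i})$ and $\tau=1/(1-\beta_{j\mid\pi})$, then $1-1/\rho$ is the right-hand side of \eqref{eq:rec}. In the last case this is the identity $1-1/\rho=(1-1/\sigma)(1-1/\tau)$.

$(i)$ We use induction on $m$, the case $m=1$ being Assumption~\ref{ass:edge}. An initial segment of a non-exceptional path is non-exceptional. So Lemma~\ref{lem:step} applies with $\pi=v_{m-1}$, and it remains to rule out \eqref{eq:exc}. If \eqref{eq:exc} held, then $r=m$ in Definition~\ref{def:exc}, and (a) and (b) would hold. Since $p(0)=0$, repeated use of Lemma~\ref{lem:comp} gives $y_0=1,y_1,\ldots,y_{m-1}=0$ with $g_k(y_{k-1},y_k)=y_{k-1}$ for $1\le k<m$. At the first $k$ with $y_k=0$, homogeneity gives $g_k(1,0)=1$. This is (c), so the path would be exceptional.

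$(ii)$ For a non-exceptional path this follows from $(i)$. For an exceptional path, $\beta_{j\mid i}=0$ by \eqref{eq:closed}, and $r\ge2$ by (c). Split the path at $\pi=v_{r-1}$. The first part has no edge with $\alpha_k=0$ and the second part begins with one, so neither is exceptional and $(i)$ applies to both. Here $a>0=b$, and $\tau=1$ by \eqref{eq:closed}. Both conclusions of Lemma~\ref{lem:step} then give $F_{j\mid i}(x)=x^{1+o(1)}$.
\end{proof}

\section{A random vector for Example~\ref{ex:counter}}
\label{app:example}

This appendix is needed only for the counterexample. With $g$ as in Example~\ref{ex:counter}, let $\bm Y$ have density proportional to $(1+|y_1-y_2|)^{-2}e^{-g(\bm y)}$ on $[0,\infty)^3$. The three functions
\[
 g(t,t+z,y)-t,\qquad g(t+z,t,y)-t,\qquad g(y+z,y,t)-t
\]
are at least $y/2$ wherever they are defined. For $(z,y)$ in a bounded set and $t$ large, they equal $|z|+y$, $z+|z|+y$ and $g_{\{1,2\}}(y+z,y)$, respectively. By dominated convergence, the density of each $Y_k$, which is positive and continuous on $[0,\infty)$, is asymptotic to $c_ke^{-t}$ for some $c_k>0$.

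Let $T_k(t)=-\log\Pr(Y_k>t)$. Then $T_k(t)=t-\log c_k+o(1)$, and $T_k'$ is positive, continuous and tends to $1$. The variables $X_k=T_k(Y_k)$ are standard exponential. Since $g$ is Lipschitz, their joint density satisfies
\[
 -\log f(\bm x)=g(\bm x)+O\{\log(2+\|\bm x\|)\},
\]
which gives \eqref{eq:conv}.

The same limits show that, for each $i$, the density of $(X_j-\alpha_{j\mid i}t:j\ne i)$ given $X_i=t$ converges to a probability density that is positive on $(0,\infty)^2$. The example therefore also satisfies the conditional extremes assumption of PW (their Assumption~1), so adding that assumption would not remove the exception.

\end{document}
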